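\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\vN}{\mathsf{N}}
\newcommand{\vS}{\mathsf{S}}
\newcommand{\vE}{\mathsf{E}}
\newcommand{\vW}{\mathsf{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title[Birkhoff sections of linear complexity]{Birkhoff sections for pseudo-Anosov flows with linear complexity and few boundary components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a transitive pseudo-Anosov flow on an oriented closed 3-manifold has a Birkhoff section with two boundary components whose Euler characteristic and boundary orbits are linear in the size $N$ of an associated veering triangulation. The previous bounds were of order $N^{27}$ and $N^{20}$, and linear growth is optimal. We also show that negative boundary components can be avoided exactly when the flow has no negative partial section. This determines the least number of boundary components for every homologically full flow. On a non-orientable manifold, one boundary component always suffices.
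\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A Birkhoff section presents a flow on a 3-manifold, away from finitely many closed orbits, as the suspension of a surface homeomorphism. Fried \cite{Fri83} showed that transitive Anosov flows always have one, and Brunella \cite{Bru95} extended this to transitive pseudo-Anosov flows. Their arguments do not bound the size of the section. Tsang \cite{Tsa24} obtained such a bound using veering triangulations.

To state it, we fix the following \textit{standard setting}. Let $\phi$ be a pseudo-Anosov flow on an oriented closed 3-manifold $M$. Let $\cC$ be a nonempty finite collection of closed orbits, containing the singular ones, relative to which $\phi$ has no perfect fits. Such a collection exists exactly when $\phi$ is transitive, and it can be enlarged at will \cite[Section 2.1]{Tsa24}. Let $\Delta$ be the associated veering triangulation of $M \setminus \bigcup \cC$, and let $N$ be its number of tetrahedra. At each cusp $T$, write the meridian as $a_T t_T + b_T l_T$ with $a_T>0$, where $l_T$ is a ladderpole curve and $t_T$ is a ladderpole transversal. Put $a=\max a_T$ and $b=\max |b_T|$. Finally, let $\fc(\gamma)$ be the flow graph complexity of a closed orbit $\gamma \notin \cC$.

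\begin{thm}[{\cite[Theorems 1.2 and 6.4]{Tsa24}}] \label{thm:tsang}
In the standard setting, $\phi$ has a Birkhoff section $S$ with two boundary components, embedded along closed orbits $\gamma_1$ and $\gamma_2$, such that
$$\fc(\gamma_i) \leq 10^{10} N^{20} a^2(a+b)^2 \quad \text{and} \quad -\chi(S) \leq 10^{13} N^{27} a^3 (a+b)^2.$$
\end{thm}

Tsang asks for the smallest possible exponents of $N$ \cite[Question 7.6]{Tsa24}. Our first result is that both exponents in Theorem \ref{thm:tsang} can be lowered to $1$.

\begin{thm} \label{thm:linear}
In the standard setting, $\phi$ has a Birkhoff section $S$ with two boundary components, embedded along distinct closed orbits $\gamma_1, \gamma_2 \notin \cC$, such that
$$\fc(\gamma_i) \leq 10^{3} N (a+b) \quad \text{and} \quad -\chi(S) \leq 10^{5} N a (a+b).$$
Moreover, $S$ meets each orbit of $\cC$ exactly once.
\end{thm}

Neither exponent can be lowered further, and for $b$ large compared to $a$ the first bound is sharp up to a constant factor (Proposition \ref{prop:sharp}). By the last statement of the theorem, any finite set of closed orbits can be made into fixed points of the first return map.

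\subsection{The number of boundary components}

Tsang also asks which flows have a Birkhoff section with one boundary component, and which have one with all boundary components of the same sign \cite[Questions 7.1 and 7.3]{Tsa24}. The second property connects pseudo-Anosov flows to contact geometry, and underlies the finiteness theorems in \cite{Zun24, BTZ26}.

For Anosov flows on oriented manifolds, having a section with nonempty boundary of either kind is equivalent to being skew $\mathbb{R}$-covered, by Asaoka, Bonatti and Marty \cite{ABM24} and Marty \cite{Mar23}. The paper \cite{ABM24} also gives an obstruction that applies to general flows: a positive Birkhoff section cannot coexist with a negative partial section. We prove that for pseudo-Anosov flows there is no other obstruction. Here the boundary of a partial section is counted algebraically along each orbit (Definition \ref{defn:sections}).

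Call $\phi$ \textit{homologically full} if every class in $H^1(M;\mathbb{R})$ that is nonnegative on all closed orbits vanishes on all of them. This is automatic on a rational homology sphere.

\begin{thm} \label{thm:signs}
Let $\phi$ be a transitive pseudo-Anosov flow on an oriented closed 3-manifold. The following are equivalent.
\begin{enumerate}
\item $\phi$ has a Birkhoff section with no negative boundary component.
\item $\phi$ has no negative partial section.
\end{enumerate}
If $\phi$ is homologically full, they are also equivalent to the following.
\begin{enumerate}
\item[(3)] $\phi$ has a Birkhoff section with a single boundary component, which is positive and embedded.
\end{enumerate}
\end{thm}

Applying this with both orientations of $M$ gives the following table.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|}
\hline
Signs of partial sections & Least number of boundary components \\
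\hline
Neither sign occurs & $0$ \\
Exactly one sign occurs & $1$ (if $\phi$ is homologically full) \\
Both signs occur & $2$ \\
\hline
\end{tabular}
\end{center}

Without homological fullness, Proposition \ref{prop:oneorbit} says exactly when one boundary orbit suffices. On a non-orientable manifold there are no signs, and the obstruction disappears.

\begin{thm} \label{thm:nonorientable}
A transitive pseudo-Anosov flow on a non-orientable closed 3-manifold has a Birkhoff section that is either closed or has a single, embedded, boundary component.
\end{thm}

\subsection{Method of proof}

Fried \cite{Fri83} observed that cutting and reconnecting closed orbits produces a transverse pair of pants. For Theorem \ref{thm:linear} we make many reconnections at once, which we call switches. We build two cycles in the dual graph of $\Delta$ that differ by switches at the toggle tetrahedra and around the cusps. The corresponding orbits cobound a surface with one polygon for each switch. The dual graph is Eulerian, so the number of times the cycles use an edge can be bounded independently of $N$. The Euler characteristic is linear because a closed orbit meets only linearly many rectangles of toggle tetrahedra. As in \cite{Tsa24}, we make the boundary orbits primitive by adding turns around a cusp.

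For Theorem \ref{thm:signs} we show that, after smoothing the boundary, positivity of a linking function can be tested on finitely many orbits. The theorem then follows from linear programming duality. The closest precedent we know is Dehornoy's proof that certain geodesic flows are left-handed \cite{Deh17}, which uses subadditivity of crossing numbers to reduce to extremal orbits. The idea of merging boundary orbits by concatenating their codes is due to Marty \cite{Mar23}.

\subsection{Outline of the paper}

Section \ref{sec:background} contains background. In Section \ref{sec:orbits} we compare closed orbits with cycles of the dual graph. In Section \ref{sec:switches} we introduce switches, and in Section \ref{sec:construction} we prove Theorem \ref{thm:linear} and its sharpness. In Section \ref{sec:signs} we prove Theorems \ref{thm:signs} and \ref{thm:nonorientable}. Section \ref{sec:questions} records what remains open.

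{\bf Notational conventions.}
\begin{itemize}
\item Closed orbits are primitive and are oriented by the flow.
\item Paths in a directed graph are directed unless otherwise stated. A \textit{cycle} is a closed path, and a \textit{multicycle} is a finite sum of cycles.
\item The \textit{weight} of a family of paths on an edge is the total number of times they traverse it.
\end{itemize}

\section{Background} \label{sec:background}

\subsection{Pseudo-Anosov flows}

We use the definitions in \cite[Section 2]{Tsa24}. The orbit space $\mathcal{O}$ is a plane with an action of $\pi_1(M)$. We draw its stable leaves vertically and its unstable leaves horizontally. A vertical leaf meets a horizontal leaf at most once.

A point of $\mathcal{O}$ is \textit{periodic} if it covers a closed orbit, and \textit{marked} if it covers an orbit of $\cC$. A leaf contains at most one periodic point. The stabilizer of a periodic point $p$ is infinite cyclic, and its nontrivial elements fix no other point of the leaves through $p$.

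\subsection{Veering triangulations} \label{subsec:vt}

The facts in this subsection can be found in \cite[Sections 4--6]{LMT23} and \cite[Section 2]{FG13}. See also \cite[Sections 2--4]{Tsa24}.

A \textit{rectangle} is a closed rectangle in $\mathcal{O}$, foliated as a product, with no marked point in its interior. As there are no perfect fits relative to $\cC$, any side of a rectangle can be pushed outwards until it has a marked point in its interior.

Let $\widetilde{\Delta}$ be the preimage of $\Delta$ in the universal cover of $M$. Its ideal vertices are the marked points. Its edges $e$ correspond to the rectangles $R(e)$ with two opposite marked corners. An edge is \textit{red} if it runs from southwest to northeast, and \textit{blue} otherwise. Compass directions are only defined up to a half turn, which does not affect the colors.

The tetrahedra $t$ of $\widetilde{\Delta}$ correspond to the maximal rectangles $R(t)$. The vertices $\vN,\vS,\vE,\vW$ of $t$ lie in the interiors of the four sides of $R(t)$, and we write
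$$R(t)=X(t) \times Y(t)=[x_\vW,x_\vE] \times [y_\vS,y_\vN].$$
The numbers $x_\vN, x_\vS$ cut $X(t)$ into three \textit{columns}, and $y_\vW,y_\vE$ cut $Y(t)$ into three \textit{rows}. The top edge of $t$ is $\vN\vS$ and its bottom edge is $\vW\vE$. We call $t$ a \textit{toggle} if these have different colors. Otherwise every face of $t$ has two edges of their common color.

The faces of $\Delta$ form a branched surface positively transverse to $\phi$. The \textit{dual graph} $\Gamma$ has a vertex for each tetrahedron and an edge for each face, directed by the flow. It is connected, has $2N$ edges, and has two incoming and two outgoing edges at each vertex.
\begin{itemize}
\item The \textit{west exit} $\vN\vS\vW$ leads to the tetrahedron obtained by deleting the right column of $R(t)$ and extending vertically. The \textit{east exit} deletes the left column.
\item The \textit{north entrance} $\vW\vE\vN$ comes from the tetrahedron obtained by deleting the bottom row of $R(t)$ and extending horizontally. The \textit{south entrance} deletes the top row.
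\end{itemize}
These rules are invariant under horizontal and vertical reflections, and under exchanging $x$ with $y$ while reversing $\Gamma$. The words `by symmetry' will refer to these operations.

Along a path in the lifted graph $\widetilde{\Gamma}$, the intervals $X$ strictly decrease and the intervals $Y$ strictly increase. The former shrink to a point along any forward ray, and the latter along any backward ray. A cycle of $\Gamma$ of length $L$ lifts to a line $(t_i)$ with $gt_i=t_{i+L}$ for some $g \in \pi_1(M)$. The intersection $\bigcap R(t_i)$ is a single point fixed by $g$, which we call the \textit{point} of the line. In $M \setminus \bigcup\cC$, the cycle is homotopic to a positive multiple of the corresponding closed orbit, or of a ladderpole curve if the point is marked.

Let $v$ be a marked point. For each horizontal prong at $v$, the tetrahedra whose rectangles have $v$ on a vertical side and contain an initial segment of that prong form a line in $\widetilde{\Gamma}$. We call it a \textit{horizontal ladder} of $v$. If $v=\vW$, it is followed by always taking the west exit. \textit{Vertical ladders} are defined symmetrically. Every face lies on exactly one ladder of each kind. Its rectangle has its third vertex as a corner, and it leads from a vertical ladder of that vertex to an adjacent horizontal ladder.

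In the triangulated cusp torus, ladders become annuli, which are cut into triangles by \textit{rungs}. They are separated by the ladderpole curves, which correspond to the quadrants at $v$. Thus each face of $\Delta$ gives two rungs and one ladderpole edge. A \textit{ladderpole transversal} is an embedded closed edge path $t_T$ with $\langle t_T,l_T\rangle=1$. The curve $l_T$ gives an element $c_v \in \pi_1(M)$ that fixes $v$ and its prongs. It translates each ladder of $v$ forwards by one \textit{turn}, and it makes each edge at $v$ taller and narrower.

The \textit{flow graph} joins each tetrahedron $t$ to the three tetrahedra obtained by extending a column of $R(t)$ vertically. Here we have identified each edge of $\Delta$ with the tetrahedron above it. If $\gamma \notin \cC$, then $\gamma^2$ is represented by a cycle of the flow graph, whose lifted rectangles all contain a point covering $\gamma$. The \textit{flow graph complexity} $\fc(\gamma)$ is half the length of such a cycle.

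\subsection{Birkhoff sections}

Let $\Lambda$ be a finite union of closed orbits. By a \textit{class} we mean an element $\omega \in H^1(M \setminus \Lambda;\mathbb{Q})$, where we allow $\Lambda$ to be enlarged. Equivalently, $\omega$ is the intersection number with a 2-chain whose boundary lies in $\Lambda$.

For a closed orbit $c$, the local stable leaf of $c$ meets the boundary of a tubular neighborhood in the \textit{degeneracy curves}. Let $\lambda_c$ be the rational multiple of these that is homologous to $c$ in the neighborhood, and let $\mu_c$ be the meridian. We set
$$\partial \omega=\sum_c \omega(\mu_c)\, c \quad \text{and} \quad \omega(c)=\omega(\lambda_c),$$
and extend the second definition linearly. The meridians are oriented so that $\partial\omega$ is the boundary of the 2-chain. We write $\omega>0$ if $\omega(c)>0$ for every closed orbit $c$, and similarly $\omega \geq 0$.

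By Poincar\'e--Lefschetz duality, the vectors $(m_c,f_c)=(\omega(\mu_c),\omega(\lambda_c))$, indexed by the orbits in $\Lambda$, form a Lagrangian subspace for the form $\sum (m_cf'_c-f_cm'_c)$. In particular,
\begin{equation} \label{eq:symmetry}
\omega(\partial\omega')=\omega'(\partial\omega).
\end{equation}

\begin{defn} \label{defn:sections}
A \textit{Birkhoff section} is a compact immersed surface whose boundary lies along closed orbits, whose interior is embedded and positively transverse to $\phi$, and which meets every forward and backward half-orbit. A boundary component is \textit{positive} if its orientation agrees with the flow, and \textit{negative} otherwise.

A \textit{partial section} is a properly embedded surface of finite type in some $M \setminus \Lambda$ that is positively transverse to $\phi$. It is \textit{negative} if its class $\omega$ has $\partial\omega \neq 0$ and no coefficient of $\partial\omega$ is positive. \textit{Positive} partial sections are defined symmetrically.
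\end{defn}

We use the following standard form of Fried's criterion.

\begin{prop} \label{prop:criterion}
Let $\phi$ be transitive and let $\omega$ be an integral class.
\begin{enumerate}
\item $\omega$ is the class of a partial section if and only if $\omega \geq 0$.
\item $\omega$ is the class of a Birkhoff section if and only if $\omega>0$.
\end{enumerate}
In case (2), $\omega(c)$ is at least a constant times the period of $c$. The boundary components along $c$ have the sign of $\omega(\mu_c)$, and if $\omega(\mu_c)=\pm 1$ there is just one, which is embedded.
\end{prop}
\begin{proof}
Necessity is clear for orbits outside $\Lambda$. For $c \subset \Lambda$, consider orbit segments that cross a fixed tubular neighborhood of $c$ and pass very close to $c$. Such a segment follows a degeneracy curve $l$ for some number $k$ of turns, so it meets the surface $k\omega(l)+O(1)$ times. This number is nonnegative, and for a Birkhoff section it is unbounded.

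For sufficiency, enlarge $\Lambda$ so that it can serve as $\cC$. Then $\omega$ is nonnegative, respectively positive, on all cycles of the dual graph. In case (1) it is therefore represented by a nonnegative integral cocycle. This is a system of weights on the faces, and it defines a carried surface.

In case (2), $\omega$ is represented by a positive rational cocycle. Orbits cross faces at a definite rate while in a compact part of $M \setminus \Lambda$, and near $\Lambda$ they follow degeneracy curves. Hence $\omega$ grows at least linearly with time along all orbit segments. By \cite[Theorem D]{Fri82}, it is dual to a cross section of the flow blown up along the support of $\partial \omega$. This blows down to a Birkhoff section. On each boundary torus the cross section consists of parallel, coherently oriented curves, which gives the last statement.
\end{proof}

\section{Closed orbits and the dual graph} \label{sec:orbits}

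In this section, $(t_i)$ is a lift of a cycle of $\Gamma$ of length $L$, with $gt_i=t_{i+L}$. We assume that its point $p$ is unmarked, and we let $\gamma$ be the closed orbit covered by $p$. The two leaves through $p$ are lines without marked points. We use them as coordinate axes, so that $p=(0,0)$. The element $g$ contracts the $x$-axis and expands the $y$-axis.

If $R(t)$ and $R(t')$ both contain $p$ and $X(t') \subset X(t)$, then $Y(t') \supset Y(t)$ by maximality. We will use this repeatedly.

\subsection{Flow graph complexity}

The next lemma replaces a quadratic bound in \cite{Tsa24}, and answers \cite[Question 7.9]{Tsa24} for orbits outside $\cC$.

\begin{lemma} \label{lemma:length}
We have $\fc(\gamma) \leq L$.
\end{lemma}
\begin{proof}
Let $(r_j)$ be a line in the lifted flow graph whose rectangles contain $p$, with $g^2r_j=r_{j+P}$. Then $P \geq 2\fc(\gamma)$. Choose $i,j$ with $X(r_j) \subset X(t_i)$. If the north or south vertex of $t_i$ lies over the interior of $X(r_j)$, then it lies in $R(r_j)$, so it is a vertex of $r_j$. Hence the column of $r_j$ containing $0$ lies in the column of $t_i$ containing $0$. This gives $X(r_{j+1}) \subset X(t_{i+1})$.

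Iterating $2LPk$ times, we get $g^{4Lk}X(r_j) \subset g^{2Pk}X(t_i)$ for all $k \geq 1$. Since $g$ contracts, $P \leq 2L$.
\end{proof}

\subsection{Counting toggles}

We count rectangles through $p$ using the four staircases of marked points around $p$, as one does for empty rectangles in computational geometry \cite{NLH84}.

\begin{prop} \label{prop:count}
The number of $\langle g \rangle$-orbits of toggles $t$ with $p \in R(t)$ is at least $1$ and at most $5L$.
\end{prop}
\begin{proof}
For the lower bound, take a small rectangle with southwest corner $p$ and push its top side up to a marked point $v$. Then push the left side of the rectangle spanned by $p$ and $v$ to a marked point $q$. The edge $qv$ is red, and $p$ lies in the rectangle of the tetrahedron $t$ above it. Symmetrically, $p \in R(t')$ for some $t'$ with blue bottom edge. After applying a power of $g$, we have $X(t') \subset X(t)$.

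If $t' \neq t$, the interior of $X(t')$ cannot contain both $x_{\vN(t)}$ and $x_{\vS(t)}$, for then $Y(t')=Y(t)$. So some exit of $t$ leads to a tetrahedron whose interval $X$ still contains $X(t')$. Since these intervals shrink to a point along rays, repeating this gives a path from $t$ to $t'$. All its rectangles contain $p$. It contains a toggle, because adjacent non-toggles have bottom edges of the same color. This argument applies to any unmarked periodic point.

For the upper bound, we may double the cycle and assume that $g$ preserves the compass directions. Call a marked point \textit{visible} if it spans a rectangle with $p$. The \textit{east list} consists of the visible points with $x>0$, ordered by $x$. An \textit{alternation} in it is a pair of consecutive points whose $y$-coordinates have opposite signs. Define the west, north and south lists and their alternations symmetrically.

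We claim that there are at most $4L$ orbits of alternations. Suppose the line leaves $t_i$ by the west exit. The right end of $X$ drops from $x_\vE$ to $\max(x_\vN,x_\vS)>0$, say to $x_\vN$. A visible point with $x_\vN<x<x_\vE$ has $y<0$, since otherwise it would lie in $R(t_i)$ or be hidden by $\vN$. So $[x_\vN,x_\vE]$ contains at most two alternations of the east list. These intervals cover the positive $x$-axis, and their endpoints come from visible points. The same holds for east exits and the west list. So these two lists together have at most $2L$ orbits of alternations, and the claim follows by symmetry.

Now let $t$ be a toggle with $p \in R(t)$. After a reflection, $x_\vS<x_\vN$ and $y_\vE<y_\vW$. Suppose first that $x_\vS>0$ and $y_\vE<0$. Every marked point with $x_\vN<x<x_\vE$ is hidden by $\vN$ or $\vS$, so $\{\vN,\vE\}$ is an alternation of the east list. It determines $t$: the vertex $\vE$ is the point of the pair with larger $x$, we find $\vW$ by pushing the left side of $R(\vN\vE)$, and $t$ lies above $\vW\vE$. In the same way, $t$ is determined by an alternation
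\begin{itemize}
\item $\{\vW,\vS\}$ of the west list, if $x_\vN<0$ and $y_\vW>0$;
\item $\{\vE,\vS\}$ of the south list, if $y_\vW<0$ and $x_\vS<0$;
\item $\{\vN,\vW\}$ of the north list, if $y_\vE>0$ and $x_\vN>0$.
\end{itemize}

The only remaining case is $x_\vS<0<x_\vN$ and $y_\vE<0<y_\vW$. We show that $t$ then lies on the line, which gives at most $L$ further orbits. Let $t_i$ be the last tetrahedron with $X(t_i) \supset X(t)$, so that $Y(t_i) \subset Y(t)$. After a half turn, the line leaves $t_i$ by the west exit. Then $\vN(t_i)$ and $\vS(t_i)$ both have $x<x_\vE$, and one of them has $x>0$. That one lies in $R(t)$, so it is $\vN$. Hence $y_\vW$ is interior to $Y(t_i)$, which forces $\vW(t_i)=\vW$. Now $\vS(t_i)$ lies in $R(t)$ as well, so it is $\vS$. Thus $t_i=t$.
\end{proof}

\subsection{Excursions into the cusps}

Many lines can have the same point. The following lemma shows that they all make the same long excursions.

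\begin{lemma} \label{lemma:forced}
Let $e$ be an edge with endpoint $v$, and let $c=c_v$. If $p \in R(c^{-1}e) \cap R(ce)$, then $(t_i)$ contains the tetrahedron immediately above $e$ or the one immediately below $e$.
\end{lemma}
\begin{proof}
Write $e=vq$. By symmetry, $v$ is southwest of $p$ and $q$ is northeast of $p$. Let $u$ be the last tetrahedron of the line with $x_\vE>x_q$. The line leaves $u$ by the west exit, and the vertices of $u$ satisfy $0<\max(x_\vN,x_\vS) \leq x_q$ and $y_\vN \leq y_q$.

If $x_\vN \leq x_v$, then $x_\vS>0$ and $x_\vW<x_v$. The latter gives $y_\vS \geq y_v$, so $\vS$ would be a third marked point in $R(e)$. Hence $x_\vN>x_v$. Then $\vN \in R(e)$, so $\vN=q$.

We claim that $v \in R(u)$. Suppose that $x_\vW>x_v$. Since $\vW \notin R(e)$, we have $y_\vW<y_v$. Push the segment $[x_v,x_\vW] \times \{y_v\}$ downwards until it first meets a marked point $z$. Then $vz$ is an edge and $y_z \geq y_\vW$. The interval $[x_{cq},x_q)$ is a fundamental domain for $c$ on the east prong of $v$, and it lies in $(0,x_\vE)$. So for some $j \geq 1$, the $x$-coordinate of $c^{-j}z$ lies in this interval. The $y$-coordinate of $c^{-j}z$ is strictly between $y_z$ and $y_v$. This puts a marked point in the interior of $R(u)$, a contradiction. Thus $x_\vW \leq x_v$. The symmetric argument, with the fundamental domain $[y_{c^{-1}q},y_q) \subset (0,y_\vN)$, gives $y_\vS \leq y_v$.

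It follows that $v=\vS$ or $v=\vW$. In the first case $e$ is the top edge of $u$. In the second it is the bottom edge of the next tetrahedron.
\end{proof}

\section{Switches} \label{sec:switches}

A \textit{switch} consists of tetrahedra $A_i$ and $B_i$ of $\widetilde{\Delta}$, for $i \in \mathbb{Z}/n$, together with \textit{red paths} from $A_i$ to $B_i$ and \textit{blue paths} from $A_{i+1}$ to $B_i$. We call the $A_i$ \textit{sources} and the $B_i$ \textit{sinks}.

We only use the two kinds of switches constructed below. Both have the following property. Choose any nonsingular horizontal leaf through the interior of each $R(A_i)$, and any nonsingular vertical leaf through the interior of each $R(B_i)$. Then these leaves bound a $2n$-gon in $\mathcal{O}$, which we call a \textit{polygon} of the switch. Each path gives a corner of the polygon, where the leaves of its source and sink meet. Red paths give northeast or southwest corners, and blue paths give northwest or southeast corners.

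\subsection{Toggle switches}

\begin{lemma} \label{lemma:columns}
Starting from a tetrahedron $t$, always take the west exit. Then one reaches a first toggle $t'$ after $t$, and the interval $X$ of the tetrahedron following $t'$ is the left column of $t$. If $x_\vN<x_\vS$ in $t$, then the path from $t$ to $t'$ uses only north entrances.
\end{lemma}
\begin{proof}
By symmetry, assume that $x_\vN<x_\vS$. The next tetrahedron keeps $\vW$ and $\vN$, and has the old $\vS$ as its east vertex. So it is entered by the north entrance and its bottom edge is blue. If it is not a toggle, then it again has $x_\vN<x_\vS$, and we repeat. This must stop, since the edge $\vW\vN$ has finite degree. At $t'$ we have $x_\vS<x_\vN$, so its west exit leaves the interval $[x_\vW,x_\vN]$.
\end{proof}

\begin{constr} \label{constr:toggle}
Let $t$ be a toggle. Its \textit{west arm} is the path that starts at $t$ and takes west exits until the fourth toggle after $t$. Its \textit{east arm} is defined in the same way. Its \textit{north} and \textit{south arms} are the symmetric paths that end at $t$.

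By Lemma \ref{lemma:columns}, the interval $X$ at the far end of the west arm is a proper initial part of the left column of $t$. The symmetric statements hold for the other arms.

The \textit{toggle switch} at $t$ has two red paths: the north arm followed by the east arm, and the south arm followed by the west arm. Its blue paths are the other two concatenations. Its polygons are rectangles in the interior of $R(t)$.
\end{constr}

Take one toggle switch for each toggle of $\Delta$. Together their arms run four times around every ladder. So their blue paths have total weight $8$ on each edge of $\Gamma$. Every toggle of $\Delta$ is the source of exactly two of these paths, and the sink of exactly two.

\begin{lemma} \label{lemma:cover}
For every unmarked periodic point $p$, there is a toggle switch all of whose polygons contain $p$ in their interior.
\end{lemma}
\begin{proof}
It suffices to find a toggle whose rectangle contains $p$, while the rectangles at the far ends of its four arms do not. By Proposition \ref{prop:count}, there is a toggle $u_0$ with $p \in R(u_0)$. If $u_0$ does not work, then by symmetry the rectangle at the far end of its west arm contains $p$.

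Let $u_0,u_1,\dots$ be the successive toggles on the horizontal ladder of $\vW(u_0)$. The intervals $X(u_i)$ shrink to the leaf of $\vW(u_0)$, which does not contain $p$. So there is a last $m$ with $p \in R(u_m)$, and $m \geq 4$. We check that $u_{m-2}$ works.

Its west arm ends at $u_{m+2}$, whose rectangle misses $p$. By Lemma \ref{lemma:columns}, $X(u_m)$ lies in the left column of $u_{m-2}$. This deals with the east arm.

After a reflection, $x_\vN<x_\vS$ in $u_{m-3}$. Then the ladder uses only north entrances from $u_{m-3}$ to $u_{m-2}$. The rectangle just before $u_{m-2}$ contains $p$, so $p$ is not in the bottom row of $u_{m-2}$. This deals with the south arm.

The north arm of $u_{m-2}$ passes through $u_{m-3}$ and continues backwards for three more toggles. By Lemma \ref{lemma:columns} and symmetry, the interval $Y$ at its far end lies in the top row of $u_{m-3}$. But $u_{m-3}$ is a toggle, so it has $y_\vW<y_\vE$, and the ladder enters it by the south entrance. The rectangle just before $u_{m-3}$ contains $p$ because $m \geq 4$. So $p$ is not in that top row.
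\end{proof}

\subsection{Cusp switches}

\begin{lemma} \label{lemma:meridian}
The meridian at a cusp $T$ is represented by an undirected loop without backtracking in the dual graph of the cusp torus, with the following properties. It crosses the ladderpoles always in the same direction, it crosses each ladderpole edge at most $a$ times, and it crosses each rung at most $3a+b$ times.
\end{lemma}
\begin{proof}
Suppose $T$ has $2\nu$ ladders. Choose one edge on each ladderpole, and join consecutive ones by going less than one turn along the ladder between them. This gives a dual loop $t'$ that crosses each rung at most once. With a suitable orientation, $t_T=t'+jl_T$ for some integer $j$.

We claim that $|j| \leq 4\nu$. Start at any vertex and repeatedly follow a rung to the next ladderpole on the right, until a vertex repeats. This produces an embedded loop $z$ made of $2\nu k$ rungs, where $k=|\langle z,l_T \rangle| \geq 1$. We have $|\langle z,t' \rangle| \leq 2\nu k$. Also $|\langle z,t_T \rangle| \leq 2\nu k$, since $t_T$ visits each vertex of $z$ at most once. So $|j|k \leq 4\nu k$.

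The meridian is $a_Tt'+(a_Tj+b_T)l_T$. Run $a_T$ times around $t'$, and distribute the remaining turns evenly among the $2\nu$ ladders. Each ladder receives at most $2a+b$ of them. Finally, remove any backtracking.
\end{proof}

\begin{constr} \label{constr:cusp}
Let $v$ be a marked point over $T$, and suppose it has $n$ vertical prongs. The loop in Lemma \ref{lemma:meridian} lifts to an undirected loop in $\widetilde{\Gamma}$. This lift crosses each of the $2n$ quadrants at $v$ once, and meets each ladder of $v$ in an interval. Every crossing is directed from a vertical ladder to a horizontal one.

On each horizontal ladder, take the last tetrahedron of the interval as a sink. On each vertical ladder, take as a source the last toggle at or before the start of the interval. Each quadrant now gives a path from a source to a sink. Color it red if the quadrant is northeast or southwest of $v$, and blue otherwise. This is the \textit{cusp switch} at $T$.

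A polygon of this switch is a union of $2n$ rectangles with corner $v$, one in each quadrant. It lies in $\bigcup R(A_i)$. It contains $v$ in its interior and contains no other marked point.
\end{constr}

Take one cusp switch for each cusp. Each face gives two rungs and one ladderpole edge. Each ladder of $T$ has $a_T$ lifts at $v$, so moving the sources back to toggles adds at most $a$ to the weights. Hence the paths of either color have total weight at most
\begin{equation} \label{eq:cuspweight}
2(3a+b)+a+a=8a+2b
\end{equation}
on each edge of $\Gamma$. Each toggle of $\Delta$ is used as a source at most $2a$ times.

\subsection{From switches to classes}

\begin{defn}
A \textit{circuit} is a finite list of switches, together with a bijection from their sinks to their sources, and for each matched pair a path in $\Gamma$ from the image of the sink to the image of the source. These paths, which may be trivial, are the \textit{connectors}. The connectors and the red paths form a multicycle $Z_R$ in $\Gamma$. The connectors and the blue paths form a multicycle $Z_B$.
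\end{defn}

\begin{prop} \label{prop:class}
Suppose that $Z_R$ and $Z_B$ are single cycles, and that they represent distinct closed orbits $\gamma_R,\gamma_B \notin \cC$, each with multiplicity one. Then there is an integral class $\omega$ with $\partial\omega=\gamma_B-\gamma_R$, and a polygon $P$ for each switch, such that for every closed orbit $c$,
$$\omega(c)=\sum_P \Big( \#(\widetilde{c} \cap \operatorname{int} P)+\tfrac{1}{2}\#(\widetilde{c} \cap \partial P) \Big).$$
Here $\widetilde{c} \subset \mathcal{O}$ is the set of points covering $c$.
\end{prop}
\begin{proof}
Each red path extends to a lift of $Z_R$, and each blue path extends to a lift of $Z_B$. At a sink, choose the vertical leaf through the point of the red line arriving there. At a source, choose the horizontal leaf through the point of the blue line leaving it. This defines the polygons. Lift each polygon to a disc in $\widetilde{M}$ transverse to the flow, and project it to $M$. Let $\Sigma_0$ be the sum of these discs, cooriented by the flow.

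Write $\partial\Sigma_0=H+V$, where $H$ is the sum of the horizontal sides and $V$ is the sum of the vertical sides. Horizontal sides run from red corners to blue corners, and vertical sides run from blue corners to red corners.

Lift a connector to a path from a sink $B$ to a translate $A$ of a source. Let $p_R$ and $p_B$ be the points of the red and blue lines through this path. Consider the corner given by the blue path ending at $B$, and the corner given by the red path starting at $A$. Both lie on the vertical leaf of $p_R$ and on the horizontal leaf of $p_B$, so they are the same point of $\mathcal{O}$. Join the first to the second by an orbit segment in $\widetilde{M}$. Let $J$ be the sum of the projections of these segments, over all connectors.

The chain $J-V$ is a loop that follows $Z_R$ once. It lifts to a path in the stable leaf of $p_R$ whose endpoints differ by the deck transformation of $Z_R$. So it is homologous to $\gamma_R$ inside the stable leaf of $\gamma_R$. Symmetrically, $J+H$ is homologous to $\gamma_B$ inside the unstable leaf of $\gamma_B$. Since $\partial \Sigma_0=(J+H)-(J-V)$, we can add compact chains in these two leaves to $\Sigma_0$ and obtain a chain with boundary $\gamma_B-\gamma_R$. Let $\omega$ be its class.

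A closed orbit other than $\gamma_R$ and $\gamma_B$ misses the two leaves and crosses $\Sigma_0$ positively. This gives the formula for such orbits. To compute $2\omega(\gamma_R)$, push $\gamma_R$ slightly to both sides within its unstable leaf. The result misses the added chains. It meets $\Sigma_0$ twice for each point of $\widetilde{\gamma}_R$ inside a polygon, and once for each such point on a vertical side. No such point lies on a horizontal side. The computation for $\gamma_B$ is symmetric.
\end{proof}

\section{Constructing Birkhoff sections} \label{sec:construction}

\subsection{Building the circuit}

\begin{lemma} \label{lemma:euler}
Suppose a finite family of paths in $\Gamma$ has weight at most $k$ on each edge. Then there is a cycle of weight $k+1$ on each edge, based at any chosen vertex, which is a concatenation of these paths and of single edges.
\end{lemma}
\begin{proof}
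Take $k+1$ copies of each edge, and replace the copies used by each given path with one new edge. The resulting graph is balanced. It is connected because it still contains $\Gamma$. Take an Euler tour.
\end{proof}

\begin{constr} \label{constr:circuit}
Take one toggle switch for each toggle of $\Delta$ and one cusp switch for each cusp. Call these the \textit{main} switches. At most $2a+2$ of their blue paths start at any given toggle.

In front of each of these blue paths, attach a \textit{handle}: a copy of one of the two blue toggle paths that end at its source. We use the two choices as evenly as possible, so each blue toggle path is used at most $a+1$ times. For each handle, also take a \textit{partner}: a copy of the other blue path of the same toggle switch.

\textit{Step 1: the blue cycle.} By \eqref{eq:cuspweight}, the main blue paths with their handles have weight at most $8+(8a+2b)+8(a+1)$. Lemma \ref{lemma:euler} puts them into a single cycle. The partners have weight at most $8(a+1)$, and we put them into a second cycle with the same base vertex. Let $Z_B$ be the concatenation of the two cycles. It has weight $24a+2b+26$.

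Use the segments of $Z_B$ between the main blue paths as connectors. This gives a circuit in which every connector ends with a handle, and one connector contains all the partners.

\textit{Step 2: the red cycle.} Suppose $Z_R$ has components other than the one containing the partners. Choose one handle in each such component. Add to the circuit the toggle switch formed by that handle and its partner, subdividing the connectors accordingly. This does not change $Z_B$. Each added switch splices the chosen component into the one containing the partners, so $Z_R$ becomes a single cycle.

The red and blue paths of a toggle switch have the same weights. So by \eqref{eq:cuspweight}, both cycles now have weight at most
$$K=32a+4b+26.$$

\textit{Step 3: one long excursion.} Put $D=4K+21$. Choose one source $A$ of one cusp switch, at a marked point $v$. Replace $A$ by $c_v^{-D}A$, and prolong both of its paths by the $D$ turns of the vertical ladder from $c_v^{-D}A$ to $A$. The result is again a circuit, and the cusp switch keeps the properties listed in Construction \ref{constr:cusp}. Both $Z_R$ and $Z_B$ are single cycles, of length at most
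\begin{equation} \label{eq:L}
L=2N(K+D)=2N(160a+20b+151) \leq 622N(a+b).
\end{equation}
\end{constr}

\begin{lemma} \label{lemma:primitive}
The circuit of Construction \ref{constr:circuit} satisfies the hypotheses of Proposition \ref{prop:class}.
\end{lemma}
\begin{proof}
Suppose a line contains a path of the toggle switch at $t$. By Construction \ref{constr:toggle}, its point lies in $R(t)$ and has $x \neq x_\vN,x_\vS$ and $y \neq y_\vW,y_\vE$. So the point is unmarked. This applies to both cycles.

Let $p_R$ and $p_B$ be the points of the red and blue lines through the two prolonged paths. Then $p_R$ is northeast or southwest of $v$, while $p_B$ is northwest or southeast of $v$. Suppose that $hp'=p$, where $h \in \pi_1(M)$ and $p,p' \in \{p_R,p_B\}$. Let $g$ be the deck transformation of the line of $p$. We must show that $p=p'$ and $h \in \langle g \rangle$.

Write $r_j=c_v^{j-D}A$ for $0 \leq j \leq D$. Choose the compass so that $v$ is the south vertex of each $r_j$, and call the other vertices $\vN_j,\vE_j,\vW_j$. The points $\vE_{j+1}$ and $\vW_{j+1}$ lie above $v$ and over the interior of $X(r_j)$. So they are at least as high as $\vN_j$. This has two consequences.
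\begin{enumerate}
\item The tetrahedra $r_j$ and $r_{j+2}$ share no vertex other than $v$. The same argument applies to any two tetrahedra that are two turns apart on the ladder.
\item Say $p'$ is northeast of $v$, the other case being symmetric. As $p'$ lies in every $R(r_j)$, it lies in the rectangle of the edge $e_j=v\vE_j$ for $1 \leq j \leq D$.
\end{enumerate}

By (2) and Lemma \ref{lemma:forced}, the line of $p$ contains the tetrahedron above or below $he_j$, for each $2 \leq j \leq D-1$. These $D-2=4K+19$ tetrahedra are distinct. They all have $hv$ as a vertex, and they project to at most two tetrahedra of $\Delta$.

The tetrahedra of the line that have $hv$ as a vertex form an interval $I$. Suppose $hv \notin \langle g \rangle v$. By (1), $I$ contains fewer than two turns of each $\langle g \rangle$-translate of the segment added in Step 3. So its projection to $\Gamma$ has weight at most $K+4$, and it visits each tetrahedron of $\Delta$ at most $2K+9$ times. This is a contradiction, as $2(2K+9)<4K+19$.

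Hence $hv=g^kv$ for some $k$. The element $g^{-k}h$ fixes $v$ and sends $p'$ to $p$. It preserves orientation, so $p'=p$. It therefore fixes all four corners of the rectangle spanned by $v$ and $p$, and so it is trivial.
\end{proof}

\subsection{The upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $\omega$ be the class that Proposition \ref{prop:class} assigns to the circuit of Construction \ref{constr:circuit}. For $c \in \cC$ we have $\omega(c)=1$, the only contribution being the center of the polygon of its cusp switch. For any other closed orbit $c$, we have $\omega(c) \geq 1$ by Lemma \ref{lemma:cover}. By Proposition \ref{prop:criterion}, $\omega$ is the class of a Birkhoff section $S$. It has one embedded boundary component along each of $\gamma_R$ and $\gamma_B$, and it meets each orbit of $\cC$ once. The bound on $\fc$ follows from Lemma \ref{lemma:length} and \eqref{eq:L}.

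The stable foliation induces a singular foliation on $S$. It has $2\omega(\gamma)$ prongs at the boundary component along $\gamma$, and $n_T$ prongs at the point where $S$ meets the orbit at $T$. The Euler--Poincar\'e formula gives
$$-\chi(S)=\omega(\gamma_R)+\omega(\gamma_B)+\frac{1}{2}\sum_T (n_T-2).$$
The number $n_T$ is $a_T$ times the number of vertical ladders at $T$. There are at most $2N$ vertical ladders in all, so the last term is at most $aN$.

Each toggle of $\Delta$ carries at most $1+2(a+1)$ toggle switches of the circuit, and it is a source of a cusp switch at most $2a$ times. So the polygons can be covered by translates of toggle rectangles, with each toggle of $\Delta$ used at most $4a+3 \leq 7a$ times. Choose one lift of each toggle. By Proposition \ref{prop:count}, their rectangles contain at most $5L$ points of $\widetilde{\gamma}_R$ in total. Thus $\omega(\gamma_R) \leq 35aL$, and likewise for $\gamma_B$. We conclude that
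\[ -\chi(S) \leq 70aL+aN \leq 10^5Na(a+b). \qedhere \]
\end{proof}

\subsection{Sharpness}

It is remarked in \cite[Section 7.2]{Tsa24} that covers force linear growth. We make this precise.

\begin{prop} \label{prop:sharp}
There is $\epsilon>0$ with the following property. For all coprime $a \geq 1$ and $b \geq 0$, there are flows in the standard setting with these parameters and with $N$ arbitrarily large, such that:
\begin{enumerate}
\item Every Birkhoff section $S$ has $-\chi(S) \geq \epsilon N$. If $\partial S$ avoids $\cC$, then $-\chi(S) \geq \epsilon Na$.
\item If $b \geq a/\epsilon$, and $S$ has two boundary components embedded along $\gamma_1,\gamma_2 \notin \cC$, then $\max \fc(\gamma_i) \geq \epsilon N(a+b)$.
\end{enumerate}
\end{prop}
\begin{proof}
Take a pseudo-Anosov map of a closed surface of genus two that fixes all singular prongs, and remove the singular orbits from its mapping torus. By Cooper, Long and Reid \cite{CLR97}, this cusped hyperbolic manifold has a finite cover $Q_1$ with a surjection $\pi_1(Q_1) \to \mathbb{Z}$ that kills all peripheral subgroups.

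Let $Q_k$ be the corresponding $k$-fold cyclic cover of $Q_1$, with the lifted veering triangulation and lifted transversals. It has at least $k$ cusps, and $N$ is a fixed multiple of $k$. Fill every cusp along $at_T+bl_T$. Goodman--Fried surgery gives a pseudo-Anosov flow with this triangulation, in which each core orbit has at least $3a$ prongs.

In the Euler--Poincar\'e formula, each core orbit contributes at least $1$ to $-2\chi(S)$. If it is not in $\partial S$, it contributes at least $3a-2 \geq a$. This proves (1).

For (2), the surface $S$ gives a relation $\pm\gamma_1 \pm \gamma_2=\sum m_T(at_T+bl_T)$ in $H_1(Q_k)$, with every $m_T \geq 1$. Let $\xi$ be the pullback of the fiber class. There is a constant $C$, depending only on $Q_1$, such that $|\xi(t_T)| \leq C$ and $0<\xi(\gamma_i) \leq C\fc(\gamma_i)$. Also $\xi(l_T) \geq 1$. Hence $C(\fc(\gamma_1)+\fc(\gamma_2)) \geq k(b-Ca)$, and (2) follows.
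\end{proof}

\section{Reducing the number of boundary components} \label{sec:signs}

Let $\phi$ be transitive and $M$ oriented. In this section we use a Markov partition \cite{Bru95} in place of the triangulation. Let $\mathsf{G}$ be its graph, with $n$ vertices. The vertices are transverse rectangles. An edge is a flow box from a vertical strip of one rectangle to a horizontal strip of another. The graph is strongly connected and is not a circle.

A cycle $\delta$ of $\mathsf{G}$, of length $|\delta|$, codes a positive multiple of a closed orbit, which we also denote by $\delta$. The coding is finite-to-one, and every closed orbit has a multiple that is coded by a cycle. All but finitely many primitive cycles are \textit{generic}, meaning that they code, with multiplicity one, an orbit that avoids the boundaries of the rectangles.

\subsection{Linking numbers on a template}

Take a diagonal of positive slope in each rectangle, and join these diagonals by one band through each flow box. This gives an embedded surface that retracts onto $\mathsf{G}$. Diagonals of negative slope give a second such surface. These surfaces need not be orientable.

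Let $F$ be either surface, and let $Z$ and $\delta$ be multicycles. Consider the pairs of strands, one from $Z$ and one from $\delta$, that arrive at a common vertex along different edges. Since both strands are periodic, they eventually separate again. Let $i(Z,\delta)$ be the number of pairs that leave in the opposite order on $F$ to that in which they arrived. Equivalently, $i$ counts linked pairs of lifts to the universal cover of $F$, up to deck transformations. We extend $i$ bilinearly.

The two surfaces have the same order of departure and opposite orders of arrival. So each pair is counted on exactly one of them, and the sum of the two functions $i$ is a bilinear function of the weights.

\begin{lemma} \label{lemma:splice}
If $Z'$ is obtained from $Z$ by splicing two cycles at a common vertex, then $|i(Z',\delta)-i(Z,\delta)| \leq 2|\delta|$.
\end{lemma}
\begin{proof}
The splice changes the successors of two edge passages of $Z$. A pair is affected only if its strands are still together at the end of one of these passages. That passage and the current position along $\delta$ determine the pair, by tracing both strands backwards until their edges differ.
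\end{proof}

The next lemma is the usual computation of linking numbers on a template \cite{BW83}.

\begin{lemma} \label{lemma:template}
The two surfaces can be named $F_+$ and $F_-$, with functions $i_+$ and $i_-$, so that the following hold for all cycles $\delta$ and for both signs.
\begin{enumerate}
\item If $\partial\omega=Z$ is a combination of cycles, then $\omega(\delta) \mp \frac{1}{2}i_\pm(Z,\delta)$ is a linear function of the weights of $\delta$.
\item If $Z$ and $Z'$ are multicycles with the same weights, then there is an integral class $\eta$ with $\partial\eta=Z'-Z$ and $\eta(\delta)=\pm\frac{1}{2} i_\pm(Z'-Z,\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $\delta$ be generic and disjoint from $Z$. Shrink the flow boxes slightly and join them along thickened rectangles. This gives an interval bundle $U$ over $F$ that contains $\delta$. Push $Z$ into $U$ without crossing $\delta$. A 2-chain for $\omega$ then defines an element $\sigma$ of $H_2(M,U) \cong H_2(M,\mathsf{G})$, which does not depend on $\delta$.

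Project the orbits to $F$, ordering the strands in each band by their stable leaves. Two strands cross only where they are reordered on arriving at a vertex. So $Z$ and $\delta$ have exactly $i(Z,\delta)$ crossings. All crossings have the same local model, and the models for the two surfaces are mirror images. Let $F_+$ be the surface whose crossings are positive.

Push $\delta$ in both normal directions to get a 1-cycle $\widehat{\delta} \subset \partial U$. At each crossing, exactly one of the two pushes passes through $Z$. Hence
$$2\omega(\delta)=\sigma \cdot \widehat{\delta} \pm i_\pm(Z,\delta).$$
The first term on the right is linear in the weights of $\delta$, which gives (1). For (2), take a 2-chain inside $U$, so that $\sigma=0$.

Now let $\delta$ be any cycle. Choose a loop $z$ at a vertex of $\delta$ that does not commute with $\delta$. For large $k$, the cycle $\delta^kz$ is generic and disjoint from $Z$ and $Z'$. Its orbit consists of a segment that converges to part of a homoclinic orbit, and a long segment in one quadrant near the orbit of $\delta$. The latter follows a degeneracy curve, so $\omega(\delta^kz)=k\omega(\delta)+O(1)$. By Lemma \ref{lemma:splice}, also $i(Z,\delta^kz)=k\, i(Z,\delta)+O(1)$. Divide by $k$ and let $k \to \infty$.
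\end{proof}

In particular, every class $\omega$ satisfies $|\omega(\delta)| \leq C|\delta|$ for some $C$. If $\omega>0$, then Proposition \ref{prop:criterion} gives $\omega(\delta) \geq \epsilon|\delta|$ for some $\epsilon>0$.

\subsection{A finite test for positivity}

Call a cycle \textit{short} if it has length at most $3n$.

\begin{lemma} \label{lemma:test}
Fix one of the surfaces $F_\pm$, and let $Z$ be a multicycle. There is a multicycle $Z^*$ with the same weights such that, for every cycle $\delta$:
\begin{enumerate}
\item $i(Z^*,\delta) \leq i(Z,\delta)$.
\item There are short cycles $\delta_j$, whose weights add up to those of $\delta$, with $i(Z^*,\delta) \leq \sum_j i(Z^*,\delta_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z^*$ be the embedded multicurve on $F$ with the same weights as $Z$. If $\delta$ is generic and disjoint from $Z$, draw both as in the previous proof. Smoothing the self-crossings of $Z$ according to the orientation gives $Z^*$, which still has $i(Z,\delta)$ crossings with $\delta$. Linked lifts must cross, so (1) holds for such $\delta$. The general case follows by the same limit as before.

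For (2), thicken each strand of $Z^*$ to a strip of width one, so that the strips fill the bands used by $Z$. Then $i(Z^*,\delta)$ is the least transverse measure of a loop homotopic to $\delta$. The band of an edge $e$ has as its cross section an interval $I_e$, of length equal to the weight of $e$. Let $\alpha_e$ and $\beta_e$ be the isometric embeddings of $I_e$ into the diagonals at the start and at the end of $e$.

If $\delta=e_1 \cdots e_m$, then a minimizing loop can be taken to follow a leaf in each band and to move along the diagonals in between. Therefore
$$i(Z^*,\delta)=\min_{s_k \in I_{e_k}} \sum_{k \in \mathbb{Z}/m} |\alpha_{e_{k+1}}(s_{k+1})-\beta_{e_k}(s_k)|.$$
Write each absolute value as a maximum over a multiplier $\theta_k \in [-1,1]$. The minimax theorem gives
\begin{equation} \label{eq:dual}
i(Z^*,\delta)=\max_{\theta \in [-1,1]^m} \sum_{k \in \mathbb{Z}/m} \psi_{e_k}(\theta_{k-1},\theta_k),
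\end{equation}
where $\psi_e(\theta,\theta')=\min_{s \in I_e}(\theta\alpha_e(s)-\theta'\beta_e(s))$.

The sum in \eqref{eq:dual} is linear on each cell of the subdivision of the cube by the hyperplanes $\theta_{k-1}=\pm\theta_k$. So its maximum is attained at a vertex of a cell, where every $\theta_k$ lies in $\{-1,0,1\}$. Label the vertices along $\delta$ by these values, and split $\delta$ whenever a vertex repeats with the same label. This yields short cycles $\delta_j$. Applying \eqref{eq:dual} to each $\delta_j$, with its inherited labels, proves (2).
\end{proof}

\begin{prop} \label{prop:alternative}
Let $\mathsf{K}$ be a subgraph of $\mathsf{G}$. Exactly one of the following holds.
\begin{enumerate}
\item There is a class $\omega>0$ such that $\partial\omega$ is a multicycle in $\mathsf{K}$, possibly zero.
\item There is a class $\omega'$, nonnegative on all cycles in $\mathsf{K}$, such that $-\partial\omega'$ is a nonzero multicycle.
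\end{enumerate}
\end{prop}
\begin{proof}
If both held, \eqref{eq:symmetry} would give $0 \leq \omega'(\partial\omega)=\omega(\partial\omega')<0$. This is the argument of \cite{ABM24}.

Let $\Lambda$ consist of the orbits of the short cycles, and let $\Lambda_\mathsf{K}$ consist of the orbits of the short cycles in $\mathsf{K}$. Let $\mathcal{V}$ be the Lagrangian subspace of vectors $(m_c,f_c)$ coming from classes on $M \setminus \Lambda$. Consider the following system on $\mathcal{V}$:
$$f_c>0 \text{ for all } c, \qquad m_c \geq 0 \text{ on } \Lambda_\mathsf{K}, \qquad m_c=0 \text{ elsewhere}.$$

Suppose it has a solution. After scaling, we get a class $\omega$ that is positive on short cycles and whose boundary is a multicycle $Z$ in $\mathsf{K}$. Form $Z^*$ on $F_-$, and let $\eta$ be the class from Lemma \ref{lemma:template}(2) with $\partial\eta=Z^*-Z$. Then $\eta \geq 0$ by Lemma \ref{lemma:test}(1). So $\omega^*=\omega+\eta$ is positive on short cycles, and its boundary is $Z^*$. By Lemma \ref{lemma:template}(1), $\omega^*$ is a linear function of the weights minus $\frac{1}{2}i_-(Z^*,\cdot)$. Lemma \ref{lemma:test}(2) now gives
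$$\omega^*(\delta) \geq \sum_j \omega^*(\delta_j)>0$$
for every cycle $\delta$. Thus (1) holds.

Suppose the system has no solution. By Motzkin's transposition theorem, there is a rational relation $\sum (u_cf_c+v_cm_c)=0$ on $\mathcal{V}$, with $u \geq 0$, $u \neq 0$, and $v \geq 0$ on $\Lambda_\mathsf{K}$. Since $\mathcal{V}$ is Lagrangian, $(-u,v) \in \mathcal{V}$. After scaling, we get a class $\omega'$ that is nonnegative on the short cycles in $\mathsf{K}$, with $\partial\omega'=-Z$ for a nonzero multicycle $Z$.

This time form $Z^*$ on $F_+$. The class $\eta$ with $\partial \eta=Z^*-Z$ is now nonpositive. So $\omega^*=\omega'-\eta$ is nonnegative on the short cycles in $\mathsf{K}$. It has boundary $-Z^*$, so it is a linear function of the weights minus $\frac{1}{2}i_+(Z^*,\cdot)$. If $\delta$ lies in $\mathsf{K}$, then so do the $\delta_j$, and $\omega^*(\delta) \geq \sum_j \omega^*(\delta_j) \geq 0$. Thus (2) holds.
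\end{proof}

\subsection{Merging boundary orbits}

\begin{lemma} \label{lemma:merge}
Let $Z$ be a nonzero multicycle with connected support. There are cycles $z_k$, integral classes $\eta_k$, and a constant $C$, such that for all $k \geq 1$ and all cycles $\delta$,
$$\partial\eta_k=z_k-kZ \quad \text{and} \quad |\eta_k(\delta)| \leq C|\delta|.$$
If $Z$ involves at least two primitive cycles, then $z_k$ is generic for large $k$.
\end{lemma}
\begin{proof}
Write $Z=\sum_{j=1}^r m_ju_j$, where the $u_j$ are distinct primitive cycles. Splice the cycles $u_j^{km_j}$ into one cycle $z_k$, using $r-1$ splices that all lie within the first turn of each power. Lemmas \ref{lemma:splice} and \ref{lemma:template}(2) give $\eta_k$.

A path that follows two distinct primitive cycles has bounded length. So if $r \geq 2$ and $k$ is large, then $z_k$ has a unique longest segment that follows $u_1$. Hence $z_k$ is primitive. It is long, so it is generic.
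\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signs}]
By Proposition \ref{prop:criterion}, the equivalence of (1) and (2) is Proposition \ref{prop:alternative} with $\mathsf{K}=\mathsf{G}$. Clearly (3) implies (1).

Suppose that $\phi$ is homologically full and that (1) holds. Take an integral class $\omega>0$ whose boundary is a multicycle. By Stiemke's lemma, homological fullness gives a null-homologous multicycle in which every simple cycle of $\mathsf{G}$ appears. After scaling, it is the boundary of an integral class $\zeta$. For large $m$, the class $\omega_1=m\omega+\zeta$ is positive.

Lemma \ref{lemma:merge} applies to $Z=\partial\omega_1$. For large $k$, the integral class $k\omega_1+\eta_k$ is positive, and its boundary $z_k$ is one closed orbit with coefficient $1$. Proposition \ref{prop:criterion} gives (3).
\end{proof}

\begin{prop} \label{prop:oneorbit}
A transitive pseudo-Anosov flow on an oriented closed 3-manifold has a Birkhoff section whose boundary is nonempty, positive, and contained in one orbit if and only if case (2) of Proposition \ref{prop:alternative} fails for the support $\mathsf{K}$ of some null-homologous cycle.
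\end{prop}
\begin{proof}
Given such a section, a multiple of its boundary is coded by a null-homologous cycle, and case (1) holds for its support. Conversely, let $\omega$ be as in case (1), and let $\zeta$ be a class whose boundary is the given cycle. For large $m$, the class $m\omega+\zeta$ is positive and its boundary has support $\mathsf{K}$, which is connected. Scale it to be integral and apply Lemma \ref{lemma:merge} as above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonorientable}]
The lifted flow on the orientation double cover is transitive. Let $\iota$ be the deck involution. Since $\iota$ reverses orientation, $\partial(\iota^*\omega)=-\iota\,\partial\omega$ for every class $\omega$.

Theorem \ref{thm:linear} gives an integral class $\omega>0$ on the cover with $\partial\omega=\gamma_1-\gamma_2$. Choose $m$ so that $m\gamma_1$ and $m\iota\gamma_2$ are coded by cycles. Choose a generic cycle $z \neq \gamma_1$ through all vertices of $\mathsf{G}$, such that $\iota z$ is also generic. Apply Lemma \ref{lemma:merge} to
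$$Z=m\gamma_1+m\iota\gamma_2+z+\iota z.$$
For large $k$, the class $\omega_k=km\omega+\eta_k$ is positive. Since $Z-\iota Z=m(\partial\omega-\iota\,\partial\omega)$, we get
$$\partial(\omega_k+\iota^*\omega_k)=z_k-\iota z_k.$$

The class $\omega_k+\iota^*\omega_k$ is the pullback of an integral class downstairs, namely the transfer of $\omega_k$. If $z_k=\iota z_k$, the transfer vanishes on all meridians. Otherwise it is $\pm 1$ on the meridian of one orbit and vanishes on the others. It grows linearly along orbit segments because its pullback does. Fried's theorem does not require orientability, so we conclude as in the proof of Proposition \ref{prop:criterion}.
\end{proof}

\section{Discussion and further questions} \label{sec:questions}

\subsection{Lozenges}

In \cite[Section 7.1]{Tsa24} it is suggested that one boundary component might suffice when all lozenges have the same sign. This is not the case, even if there are no lozenges at all.

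Take a transitive Anosov flow on an oriented manifold that is not $\mathbb{R}$-covered. By \cite[Theorem A]{ABM24} and Theorem \ref{thm:signs}, it has partial sections of both signs. Let $S$ be a Birkhoff section as in Theorem \ref{thm:linear}, and pass to the double cover dual to $S$, branched over $\partial S$. The lifted flow is a suspension away from its singular orbits, so it has no perfect fits \cite[Section 2.1]{Tsa24}. The partial sections lift, so it still needs two boundary components.

For flows that are not homologically full, Proposition \ref{prop:oneorbit} counts boundary orbits and does not control their multiplicity.

\begin{quest}
For such flows, when can a section with one boundary orbit be replaced by one with a single embedded boundary component?
\end{quest}

\subsection{More on complexity}

The dependence on $N$ in Theorem \ref{thm:linear} is optimal, but we have not determined the dependence of the Euler characteristic on the slopes. Our upper bound is of order $Na(a+b)$, and our lower bound is of order $Na$.

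\begin{quest}
Is there always a Birkhoff section with two boundary components and $-\chi=O(Na)$?
\end{quest}

Fill every cusp of $\Delta$ along $2t_T+l_T$ and apply Theorem \ref{thm:linear} to the resulting flow. This shows that $\Delta$ can be made layered by drilling out two orbits, each of complexity at most $3000N$. A single orbit of complexity at most $10^6N^{12}$ also suffices \cite[Theorem 6.3]{Tsa24}, and Parlak and Segerman conjecture that one flow cycle of length at most $N$ is enough \cite{PS26}. Our construction uses boundary of both signs, and it does not address the case of a single orbit.

\end{document}
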